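\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\approx_{\mathrm t}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Markov Automata: Deciding weak timed bisimulation by means of closed subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak bisimulation on Markov Automata (MA) hides internal actions, but it still counts every exponential phase of a delay. This paper introduces weak timed bisimulation, which matches only visible actions and elapsed real time, and proves it decidable for nondeterministic MA with time-dependent schedulers. The problem is coNP-complete. The equivalence is strictly coarser than weak bisimilarity, identifies all representations of a phase-type delay, and preserves optimal probabilities of timed properties in every environment that sees only the visible actions. As a consequence of its characterisation, one can decide in polynomial time whether the nondeterminism of an MA has any observable effect.
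\end{abstract}
\end{frontmatter}

\section{Introduction}

Markov Automata (MA) \cite{EHZ} combine nondeterministic choice, probabilistic branching and exponentially distributed delays. Their standard equivalence is a weak bisimilarity on distributions \cite{EHZ,DH}. Schuster and Siegle \cite{SS} decided it by eliminating vanishing states, in the tradition of Generalised Stochastic Petri Nets (GSPN). A second algorithm appeared in \cite{QEST}.

Only states in which no time passes can vanish in this way, because weak bisimulation treats a timed transition like a visible action. Consider a machine that processes $n$ jobs with rates $1,\dots,n$, in an order of its own choosing, and then reports completion. Its $n2^{n-1}$ working states are pairwise not weakly bisimilar. Yet nobody who waits for the report can tell the machine from a chain of $n$ delays.

For deterministic time, weak timed bisimulation \cite{Yi} removes such distinctions by matching total delays. A counterpart for stochastic time was sought in \cite{Bernardo,AB}. Those equivalences add up \emph{expected} delays, and so lose the probability of meeting a deadline. Without nondeterminism, exact abstraction is possible by linear algebra \cite{BT}.

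We apply the idea of weak timed bisimulation directly to the real-time behaviour of an MA. One step waits at most $t$ time units for the next visible action, however many internal transitions fire meanwhile. It is not clear that the resulting equivalence $\wt$ is decidable. During a single step the scheduler solves a continuous-time control problem. Already the question whether some step produces an action with probability above a threshold is the time-bounded reachability problem, for which the known decision procedure assumes Schanuel's conjecture \cite{MSS}. Moreover, a bisimulation has to match all steps of all real durations. We prove the following.
\begin{itemize}
\item The relation $\wt$ is decidable, and the problem is coNP-complete (Thm.~\ref{th:complexity}). To our knowledge, no decidable equivalence that abstracts exactly from sequences of delays was known for nondeterministic MA.
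\item It is strictly coarser than weak bisimilarity (Thm.~\ref{th:weak}). It allows a component to be replaced in any environment that cannot inspect the component's hidden state (Thm.~\ref{th:sound}).
\item It is decidable in polynomial time whether all schedulers of an MA produce the same observable behaviour. On such automata $\wt$ is exactly testing equivalence and is decidable in polynomial time (Thm.~\ref{th:well}).
\end{itemize}

Following the discrete-time theory of \cite{HKK}, we represent an equivalence on distributions by a linear space of functions on states. Matching all timed steps then means that the space is invariant under a nonlinear Bellman differential equation. Invariance can be read off the right-hand side of this equation, which is piecewise linear and rational, so the equation never has to be solved.

Sec.~\ref{sec:prelim} fixes the model and Sec.~\ref{sec:def} defines $\wt$. Sec.~\ref{sec:closed} characterises it, and Sec.~\ref{sec:relate} places it between weak bisimilarity and testing equivalence. Sec.~\ref{sec:alg} contains the algorithm and Sec.~\ref{sec:well} the polynomial case. Related work and conclusions follow in Secs.~\ref{sec:related} and~\ref{sec:concl}.

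\section{Preliminaries}\label{sec:prelim}

Subdistributions are row vectors and functions on states are column vectors, so $\mu f=\sum_s\mu(s)f(s)$. We write $\one$ for the constant function $1$, $|\mu|=\mu\one$, and $\Delta_s$ for the Dirac distribution.

\subsection{Markov Automata}

\begin{definition}[Markov Automaton \cite{EHZ}]
An MA consists of a finite set $S$ of states, an initial state $s_0$, a finite set $Act\ni\tau$ of actions, finitely many transitions $s\xrightarrow{a}\gamma$ with $a\in Act$ and $\gamma$ a distribution on $S$, and rates $r(s,s')\ge0$.
\end{definition}

In algorithmic statements all numbers are rational and written in binary. Put $r(s)=\sum_{s'}r(s,s')$ and $P_s=r(s,\cdot)/r(s)$, with $P_s=\Delta_s$ if $r(s)=0$. Two MA over the same actions are compared through their initial states in the direct sum.

The set $V=Act\setminus\{\tau\}$ is partitioned into \emph{outputs} $O$ and \emph{inputs} $I$. Outputs and $\tau$ are \emph{urgent}, whereas inputs wait for the environment. The case $I=\emptyset$ is the usual closed view, under which MA and GSPN are analysed. A state is \emph{stable} if it has no $\tau$ transition, and \emph{quiescent} if it has no urgent transition. Let $T$ be the set of quiescent states. We assume throughout:
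\begin{enumerate}
\item[(A1)] Every quiescent state has at least one transition for each input.
\item[(A2)] There are no timeless traps: from every state, $\tau$ transitions can lead to a stable state with positive probability.
\end{enumerate}
The $T\times S$ matrix $Q$ is given by $(Qf)(s)=r(s)(P_sf-f(s))$.

\subsection{Weak bisimulation}

As in \cite{EHZ,SS}, give each stable state an extra transition $s\xrightarrow{\chi(r(s))}P_s$. Write $\mu\weak{\alpha}\nu$ if some randomised, history-dependent choice of transitions, started in $\mu$, almost surely performs a finite sequence in $\tau^*\alpha\tau^*$ and stops with distribution $\nu$. For $\alpha=\tau$ the sequence lies in $\tau^*$, and we write $\mu\Rightarrow\nu$. We use the formulation of Deng and Hennessy \cite{DH}; see \cite{Late} for its relation to the original one.

\begin{definition}[Weak bisimilarity]\label{def:weak}
$\approx$ is the largest symmetric relation on distributions with the following property. If $\mu\approx\nu$ and $\mu\weak{\alpha}\sum_ip_i\mu_i$, a finite convex combination, then $\nu\weak{\alpha}\sum_ip_i\nu_i$ for some $\nu_i$ with $\mu_i\approx\nu_i$.
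\end{definition}

\subsection{Schedulers and tests}

In a state outside $T$, an urgent transition is taken at once. In $s\in T$, the automaton waits for an exponential time with rate $r(s)$ and then moves according to $P_s$, unless an input arrives first. A \emph{scheduler} selects the urgent transitions, and a $b$ transition whenever the input $b$ arrives. It may randomise and may depend measurably on the whole timed history of the automaton. We require sequences of $\tau$ transitions to be finite almost surely.

A \emph{timed trace} is a sequence $(d_1,a_1)(d_2,a_2)\cdots$ of \emph{events}, where $a_i\in V$ and the gap $d_i\ge0$ is the time since the previous event, or since the start.

\begin{definition}[Tests]
An \emph{environment} $\eta$ assigns, measurably, to each finite timed trace $\theta$ a probability measure $\eta_\theta$ on $([0,\infty)\times I)\cup\{\infty\}$. After $\theta$ it draws a pair $(d,b)$, or $d=\infty$, without telling the scheduler. If the automaton produces an output after at most $d$ time units, this is the next event. Otherwise $b$ is input after $d$ time units, provided $d<\infty$.

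A \emph{test} consists of an environment, bounds $k\in\mathbb N$ and $h>0$, and a bounded measurable function $\varphi$ on finite timed traces. Its payoff is $\varphi$ applied to the longest prefix of the trace that has at most $k$ events and no gap above $h$. Its \emph{test vector} maps each state to the supremum, over all schedulers, of the expected payoff from that state. We write $\mu\equiv\nu$ if $\mu f=\nu f$ for all test vectors $f$.
\end{definition}

Since $\varphi$ may be replaced by $-\varphi$, the relation $\equiv$ also preserves infima. For $I=\emptyset$ it preserves the extremal probabilities of all measurable properties of such trace prefixes. Time-bounded reachability is the case of a single output announcing the goal. For $I\ne\emptyset$, environments express the idea of distributed scheduling \cite{GD}: the rest of a system may react arbitrarily to what the component shows, but cannot see its hidden state. The urgent transitions of the component take precedence over inputs.

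\section{Weak timed transitions and weak timed bisimulation}\label{sec:def}

\begin{definition}[Experiments]
Let $t\ge0$ and $b\in I\cup\{\eps\}$. The \emph{experiment} $(t,b)$ runs the automaton without inputs until the first output, but for at most $t$ time units.
\begin{itemize}
\item If an output $a$ occurs at a time $\le t$, the result is $a$.
\item Otherwise the automaton is quiescent at time $t$. If $b=\eps$, the result is $\bot$. If $b\in I$, then $b$ is input and the result is $b$.
\end{itemize}
After a visible action the scheduler may append $\tau$ transitions before it stops. The \emph{outcome} from a subdistribution $\mu$ under a given scheduler is the tuple $(\mu_o)_{o\in V\cup\{\bot\}}$, where $\mu_o(s)$ is the mass that ends in $s$ with result $o$.
\end{definition}

\begin{definition}[Weak timed bisimulation]
A symmetric relation $\mathcal R$ on subdistributions is a \emph{weak timed bisimulation} if $\mu\,\mathcal R\,\nu$ implies that $|\mu|=|\nu|$, and that every outcome $(\mu_o)$ of an experiment from $\mu$ is matched by an outcome $(\nu_o)$ of the same experiment from $\nu$ with $\mu_o\,\mathcal R\,\nu_o$ for all $o$. The largest such relation is denoted by $\wt$.
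\end{definition}

\subsection{Bursts}

We call the transitions that an experiment performs at one instant a \emph{burst}. Bursts are the runs of a finite Markov decision process with the following nodes.
\begin{itemize}
\item A node $s\in S\setminus T$ has one choice for each urgent transition. For $s\xrightarrow{\tau}\gamma$ the next node is $s'$, and for an output $s\xrightarrow{a}\gamma$ it is $(a,s')$, in both cases with probability $\gamma(s')$.
\item A node $(a,s)\in V\times S$ has one choice for each $s\xrightarrow{\tau}\gamma$, leading to $(a,s')$ with probability $\gamma(s')$. It also has the choice \emph{stop}, leading to $[a,s]$.
\item A node $s?b$, with $s\in T$ and $b\in I$, has one choice for each $s\xrightarrow{b}\gamma$, leading to $(b,s')$ with probability $\gamma(s')$.
\item The nodes in $X=T\cup\{[a,s]\mid a\in V,\ s\in S\}$ are terminal.
\end{itemize}
An outcome is thus a subdistribution on $X$. A \emph{reward} is a vector $w\in\R^X$. It has components $w_\bot\in\R^T$ and $w_a\in\R^S$ for $a\in V$.

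Let $K(v)$ be the convex set of terminal distributions that almost surely terminating strategies achieve from node $v$, and put $K(\mu)=\sum_s\mu(s)K(s)$. Let $\val(w)(v)=\sup_{\kappa\in K(v)}\kappa w$. A \emph{policy} $\pi$ fixes one choice at each non-terminal node in such a way that $X$ is reached almost surely from every node. Let $L_\pi$ be its matrix of absorption probabilities. The next lemma is standard.

\begin{lemma}\label{lem:burst}
For every reward $w$ some policy $\pi$ is \emph{optimal}, meaning that $L_\pi w=\val(w)$. A policy is optimal for $w$ if and only if
\begin{equation}\label{eq:opt}
(L_\pi w)(v)\ge\gamma L_\pi w\quad\text{for every node $v$ and every choice $\gamma$ at $v$.}
\end{equation}
The set $K(\mu)$ is the convex hull of the finitely many vectors $\mu L_\pi$, and likewise for $K(v)$.
\end{lemma}

\begin{proof}
After adding a constant we may assume $w>0$. Give non-terminating runs the reward $0$. In a finite decision process with nonnegative rewards, one memoryless deterministic strategy maximises the total reward from all nodes \cite[Ch.~7]{Puterman}. By (A1) and (A2) the maximum is positive everywhere. So this strategy can reach $X$ from every node, and hence is a policy.

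The inequalities \eqref{eq:opt} are necessary, since otherwise a first step $\gamma$ would improve on $\pi$. They are sufficient, since they make $L_\pi w$ a bounded supermartingale under every strategy. Finally, $K(\mu)$ contains the stated polytope and has the same support function.
\end{proof}

We define three continuous piecewise linear maps:
\begin{align*}
B(w)&=\val(w)|_S\in\R^S,\\
G(w)&=Q\,B(w)\in\R^T,\\
J_b(w_b)&=\bigl(\val(w)(s?b)\bigr)_{s\in T}\in\R^T\qquad(b\in I).
\end{align*}
The last expression depends only on the component $w_b$. Note that $B(w)|_T=w_\bot$. For $g\in\R^T$, we write $(g,0)$ for the reward with $w_\bot=g$ and all other components zero.

\subsection{The outcomes of an experiment}

Let $\Phi_t$ be the flow on $\R^X$ of the globally Lipschitz differential equation
\begin{equation}\label{eq:bellman}
\dot w_\bot=G(w),\qquad \dot w_a=0\quad(a\in V).
\end{equation}
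This is the Bellman equation of finite-horizon control \cite{Miller}. Put $w^\eps=w$. For $b\in I$, let $w^b$ be $w$ with $w_\bot$ replaced by $J_b(w_b)$. Define
\[
E_{t,b}(w)=B(\Phi_t(w^b))\in\R^S .
\]

\begin{lemma}\label{lem:outcomes}
The outcomes of $(t,b)$ from $\mu$ form a compact convex set. The maximum of $xw$ over all these outcomes $x$ equals $\mu E_{t,b}(w)$.
\end{lemma}

\begin{proof}
First let $b=\eps$. We claim that the outcomes are the endpoints $x(t)$ of the absolutely continuous solutions of
\begin{equation}\label{eq:forward}
x(0)\in K(\mu),\qquad \dot x(u)=\sum_{s\in T}r(s)\,x_s(u)\,(\kappa_s(u)-\Delta_s),
\end{equation}
where each $\kappa_s$ is measurable with values in $K(P_s)$.

Fix a scheduler, and let $x(u)$ be the subdistribution on $X$ at time $u$. The expected number of timed transitions out of $s$ during a Borel set $A\subseteq[0,t]$ is $n_s(A)=r(s)\int_Ax_s(u)\,du$. Given the history before such a transition, the end of the ensuing burst has a distribution in $K(P_s)$. So the vector counting the expected ends of these bursts lies in $n_s(A)K(P_s)$. Since $K(P_s)$ is closed and convex, this vector measure has a density $r(s)x_s(u)\kappa_s(u)$ with $\kappa_s(u)\in K(P_s)$. Balancing arrivals and departures gives \eqref{eq:forward}. Conversely, a scheduler can realise $x(0)$ in the first burst, and $\kappa_s(u)$ whenever $s$ is left at time $u$. For given $\kappa_s$ the linear equation \eqref{eq:forward} has only one solution. This proves the claim.

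Substitute $x_s\kappa_s=\sum_\pi z_{s,\pi}P_sL_\pi$, where $z_{s,\pi}\ge0$ and $\sum_\pi z_{s,\pi}=x_s$. Then $x$ is a continuous linear function of $(x(0),z)$, with $z$ in $L^2$. The admissible pairs form a bounded, closed and convex set, which is therefore weakly compact. Hence the set of endpoints is compact and convex.

Put $w(u)=\Phi_{t-u}(w)$. By Lemma~\ref{lem:burst}, $G(w)(s)=\max_{\kappa\in K(P_s)}r(s)(\kappa-\Delta_s)w$. Therefore
\[
\frac{d}{du}\bigl(x(u)w(u)\bigr)=\sum_{s\in T}x_s(u)\Bigl(r(s)(\kappa_s(u)-\Delta_s)w(u)-G(w(u))(s)\Bigr)\le0 .
\]
So $x(t)w\le x(0)\Phi_t(w)\le\mu B(\Phi_t(w))$. Equality holds if at each time $u$ the scheduler uses the first policy, in some fixed order, that is optimal for $w(u)$.

For $b\in I$, the outcomes arise from those for $\eps$ by replacing each part $x_s(t)\Delta_s$, $s\in T$, by an element of $x_s(t)K(s?b)$. This preserves compactness and convexity. The best replacement earns $x_s(t)J_b(w_b)(s)$.
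\end{proof}

\section{Closed subspaces and the elimination of timed states}\label{sec:closed}

For a subspace $U\subseteq\R^S$, let $U|_T$ be the space of its restrictions to $T$, and let
\[
\widehat U=\{w\in\R^X\mid w_\bot\in U|_T\text{ and }w_a\in U\text{ for all }a\in V\}.
\]

\begin{definition}[Closed subspace]
A subspace $U$ is \emph{closed} if $\one\in U$ and
\[
B(\widehat U)\subseteq U,\qquad G(\widehat U)\subseteq U|_T,\qquad J_b(U)\subseteq U|_T\quad(b\in I).
\]
\end{definition}

No duration occurs in this definition. Nevertheless it captures all experiments.

\begin{lemma}\label{lem:tangent}
A subspace $U\ni\one$ is closed if and only if $E_{t,b}(\widehat U)\subseteq U$ for all experiments $(t,b)$. In this case $\Phi_t(w^b)\in\widehat U$ for all $w\in\widehat U$.
\end{lemma}

\begin{proof}
$\Rightarrow$ If $w\in\widehat U$, then $w^b\in\widehat U$. The vector field of \eqref{eq:bellman} maps $\widehat U$ into itself, so the equation has a solution inside $\widehat U$ starting at $w^b$. By uniqueness this solution is $\Phi_t(w^b)$. Now apply $B$.

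$\Leftarrow$ Let $w\in\widehat U$. We have $B(w)=E_{0,\eps}(w)$ and $J_b(w_b)=E_{0,b}(w)|_T$. The curve $t\mapsto E_{t,\eps}(w)|_T=\Phi_t(w)_\bot$ lies in $U|_T$. Hence so does its derivative at $0$, which is $G(w)$.
\end{proof}

\begin{theorem}[Linear characterisation]\label{th:char}
There is a least closed subspace $W$. It is spanned by $\one$ and the vectors $B(w)$ with $w\in\widehat W$. For all subdistributions,
\[
\mu\wt\nu\iff\mu f=\nu f\ \text{ for all }f\in W.
\]
\end{theorem}

\begin{proof}
The criterion of Lemma~\ref{lem:tangent} holds for $\R^S$ and is preserved under intersections, so $W$ exists. The span of $\one$ and $B(\widehat W)$ lies in $W$ and contains $E_{t,b}(\widehat W)$. It is therefore closed, and equals $W$.

$\Rightarrow$ Let $U$ be the space of all $f$ such that $\mu\wt\nu$ implies $\mu f=\nu f$. It contains $\one$. For $w\in\widehat U$, matching outcomes earn the same reward, since their $\bot$-components are supported on $T$. By Lemma~\ref{lem:outcomes}, $E_{t,b}(w)\in U$. So $U$ is closed and $W\subseteq U$.

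$\Leftarrow$ We show that agreement on $W$ is a weak timed bisimulation. Let $\mu$ and $\nu$ agree on $W$. Then $|\mu|=|\nu|$. Fix an experiment, and regard its outcomes as linear forms on $\widehat W$. By Lemmas~\ref{lem:outcomes} and~\ref{lem:tangent}, the forms obtained from $\mu$ and those obtained from $\nu$ are two compact convex sets with the same support function. So the two sets coincide. Each outcome $(\mu_o)$ thus has a partner $(\nu_o)$ that earns the same for all $w\in\widehat W$. Rewards with a single nonzero component show that $\mu_o$ and $\nu_o$ agree on $W$ for every $o$.
\end{proof}

\begin{corollary}\label{cor:copy}
Let $M$ and $M'$ have the same states and the same quiescent states, and let $W$ be the least closed subspace of $M$. Suppose that the maps $B$ and $G$ of the two automata agree on $\widehat W$, and the maps $J_b$ on $W$. Then each state of $M$ is weakly timed bisimilar to its copy in $M'$.
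\end{corollary}

\begin{proof}
The space $\{(f,f)\mid f\in W\}$ is closed in the direct sum.
\end{proof}

The elimination of vanishing states in \cite{SS} now extends to states in which time passes.

\begin{corollary}[Elimination of timed states]\label{cor:elim}
Let $s\in T\setminus\{s_0\}$ and $\Delta_s\wt\nu$, where $\nu$ is a distribution on $T\setminus\{s\}$. Redirecting all probabilities and rates into $s$ according to $\nu$, and deleting $s$, yields a weakly timed bisimilar MA.
\end{corollary}

\begin{proof}
Let $\pi$ be optimal for $w\in\widehat W$. For $s'\in T$, the vector $L_\pi w$ has the value $w_\bot(s')$ at $s'$ and the value $w_a(s')$ at $(a,s')$. By Thm.~\ref{th:char}, the values for $s$ are the $\nu$-averages of these values. After the redirection, $\pi$ is still a policy, and $L_\pi w$ still satisfies its defining equations and \eqref{eq:opt}. So $B$ and $J_b$ are unchanged. The same holds for $G$, because $B(w)\in W$. Apply Cor.~\ref{cor:copy}, and delete the now unreachable state.
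\end{proof}

For numerical analysis one can go further. Choose $\dim W|_T$ quiescent states whose values determine the elements of $W|_T$. Every other quiescent state is then a fixed affine combination of these, and on $\widehat W$ the system \eqref{eq:bellman} reduces to $\dim W|_T$ equations.

\begin{example}\label{ex:small}
Let $g$ output $a$ and move to a deadlock $z$. Let $e_1$ and $e_2$ move to $g$ with rates $1$ and $2$. Let $p$ move to $e_2$ with rate $1$, and $p'$ to $e_1$ with rate $2$. State $c$ has $\tau$ transitions to $\Delta_p$ and to $\frac12\Delta_g+\frac12\Delta_z$, and $s$ moves to $c$ with rate $1$. Define $c'$ and $s'$ in the same way from $p'$. Consider the subspace given by
\[
f(p)=f(p')=2f(e_1)-f(e_2),\qquad f(c)=f(c'),\qquad f(s)=f(s').
\]
The map $B$ respects these equations. For $f$ in the subspace, $(Qf)(s)=(Qf)(s')$, and each of $(Qf)(p)$, $(Qf)(p')$ and $2(Qf)(e_1)-(Qf)(e_2)$ equals $2f(e_2)-2f(e_1)$. So the subspace is closed. Hence $\Delta_p\wt\Delta_{p'}$ and $\Delta_s\wt\Delta_{s'}$. Also $\Delta_{e_1}\wt\frac12\Delta_p+\frac12\Delta_{e_2}$, so $e_1$ can be eliminated.

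The choice in $c$ matters. To output $a$ before a deadline, the best choice changes when the remaining time $t$ satisfies $(1-e^{-t})^2=\frac12$. The argument above never needed this switching point.
\end{example}

\section{Relating weak bisimulation, weak timed bisimulation \& testing}\label{sec:relate}

\begin{theorem}\label{th:weak}
If $\mu\approx\nu$, then $\mu\wt\nu$. The converse fails.
\end{theorem}

\begin{proof}
The stable states $p$ and $p'$ of Example~\ref{ex:small} have different exit rates, so the converse fails. Let $Z$ be the space of all $f$ such that $\mu\approx\nu$ implies $\mu f=\nu f$. By Thm.~\ref{th:char} it suffices to show that $Z$ is closed. Call $g\in\R^T$ \emph{compatible} if $g(s)=g(s')$ whenever $s,s'\in T$ and $\Delta_s\approx\Delta_{s'}$.

\emph{Step 1. If $s\in T$ and $\Delta_s\approx\nu$, then $\nu\Rightarrow\nu'$ for some $\nu'$ supported on states $s'\in T$ with $\Delta_s\approx\Delta_{s'}$.}
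Since $\nu$ matches the $\chi$ transition of $s$, we have $\nu\Rightarrow\nu'$ with $\nu'$ supported on stable states. Split $\nu'$ into Dirac distributions. The stable state $s$ can match this splitting only by copies of $\Delta_s$. So $\Delta_s\approx\Delta_{s'}$ for every $s'$ in the support. As $s$ has no weak output transition, $s'$ has no output.

\emph{Step 2. If $w_\bot$ is compatible and all $w_a$ lie in $Z$, then $B(w)\in Z$.}
Let $\mu\approx\nu$. An optimal burst from $\mu$ has the form
\[
\mu\Rightarrow\sum_{s\in T}p_s\Delta_s+\sum_{a\in O}p_a\mu_a,\qquad\mu_a\weak{a}\mu_a',
\]
where terms of weight zero are omitted. It earns $\sum_sp_sw_\bot(s)+\sum_ap_a\mu'_aw_a$. By Def.~\ref{def:weak}, $\nu\Rightarrow\sum_sp_s\nu_s+\sum_ap_a\nu_a$ with $\nu_s\approx\Delta_s$ and $\nu_a\approx\mu_a$, and then $\nu_a\weak a\nu'_a\approx\mu'_a$. Continue each $\nu_s$ as in Step~1. Together this is a burst from $\nu$ with the same reward. So $\nu B(w)\ge\mu B(w)$, and symmetry gives equality.

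\emph{Step 3. If $w\in\widehat Z$, then $G(w)$ and $J_b(w_b)$ are compatible.}
By Step~2, $f=B(w)\in Z$. Let $s,s'\in T$ with $\Delta_s\approx\Delta_{s'}$. Matching the $\chi$ transition of $s$ gives $r(s)=r(s')$ and $P_{s'}\Rightarrow\rho\approx P_s$. A burst may begin with any $\tau$ transitions, so $P_{s'}f\ge\rho f=P_sf$. By symmetry equality holds. As $f(s)=f(s')$, we get $(Qf)(s)=(Qf)(s')$. Further, $J_b(w_b)(s)=\max\{\rho w_b\mid\Delta_s\weak b\rho\}$, and $s$ and $s'$ match each other's weak $b$ transitions.

By Step~2, every compatible $g$ is the restriction of $B(g,0)\in Z$. Steps~2 and~3 therefore show that $Z$ is closed.
\end{proof}

An experiment does not record the exact time of an output, whereas a test does. The next theorem shows that nothing is lost.

\begin{theorem}[Soundness in all environments]\label{th:sound}
Every test vector lies in $W$. Hence $\mu\wt\nu$ implies $\mu\equiv\nu$.
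\end{theorem}

\begin{proof}
Fix a test $(\eta,k,h,\varphi)$. Let $\theta$ be a trace with at most $k$ events and no gap above $h$. Let $f_\theta(s)$ be the optimal expected payoff when $\theta$ has just been observed and the state is $s$. We show $f_\theta\in W$ by downward induction on the length of $\theta$. For length $k$ we have $f_\theta=\varphi(\theta)\one$.

For a shorter $\theta$, consider a scheduler started in $s$, for as long as no event has occurred. Since it does not know the environment's draw, it behaves as if no input were coming. In that input-free run, let $x(u)$ be the subdistribution on $T$ at time $u$ of the runs that have produced no output yet. Let the vector measure $y_a(du)$ describe the time of a first output $a$ and the state reached after it. Conditioning on the next event gives
\begin{equation}\label{eq:dp}
f_\theta(s)=\sup\Bigl(\sum_{a\in O}\int_{[0,h]}y_a(du)\,c_a(u)+\int_{[0,h]}x(u)\,m(du)\Bigr),
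\end{equation}
where the supremum is over schedulers and
\begin{align*}
c_a(u)&=\eta_\theta(d\ge u)\,f_{\theta(u,a)},\\
m(du)&=\sum_{b\in I}J_b(f_{\theta(u,b)})\,\eta_\theta(du,b)+\eta_\theta(d>h)\,\varphi(\theta)\,\one|_T\,\Delta_h(du).
\end{align*}
Appending $\tau$ transitions to an event does not affect the supremum, as the continuation may take them anyway. By induction and closedness, $c_a$ is a bounded function with values in $W$, and $m$ is a finite vector measure with values in $W|_T$.

Divide $(0,h]$ into $N$ equal cells $(u_{j-1},u_j]$. On cell $j$, replace $c_a$ by its mean $c_a^j\in W$, and move the mass $m_j\in W|_T$ of the cell to $u_j$. Put $c_a^0=c_a(0)$ and $m_0=m(\{0\})$. By \eqref{eq:forward}, the Lipschitz constant of $x$ and the density of $y_a$ on $(0,h]$ are bounded in terms of the rates alone. The cell means converge to $c_a$ in $L^1$. So the change in \eqref{eq:dp} tends to $0$ as $N\to\infty$, uniformly over all schedulers.

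By Lemma~\ref{lem:outcomes} and memorylessness, the modified problem has the optimal value $B(g_0,c^0)$, where
\[
g_N=m_N,\qquad g_{j-1}=m_{j-1}+E_{h/N,\eps}(g_j,c^j)|_T ,
\]
and the input components of all rewards are zero. By Lemma~\ref{lem:tangent}, each $g_j$ lies in $W|_T$ and the value lies in $W$. As $W$ has finite dimension, the limit $f_\theta$ lies in $W$ too.

The approximation also shows that the supremum in \eqref{eq:dp} may be taken over a countable family of schedulers that does not depend on $\theta$: take one optimal scheduler for each modified problem with rational data. Thus $f_\theta$ is measurable in $\theta$, and nearly optimal continuations can be selected measurably. This justifies \eqref{eq:dp} at the next stage of the induction.
\end{proof}

The converse fails for the usual branching-time reason. With outputs $a,b,c$, the processes $a.(b+c)+a.b$ and $a.(b+c)$ are related by $\equiv$, but not by $\wt$.

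\begin{remark}\label{rem:global}
It is necessary to keep the hidden state from the environment. Run $p$ or $p'$ of Example~\ref{ex:small} beside a context that waits for a timer of rate $1$ and loses if $a$ comes first. It then chooses between tossing a fair coin and betting that $a$ precedes a second timer of rate $1$. A scheduler that sees the current phase wins with probability $\frac12\cdot\frac12+\frac16\cdot\frac23=\frac{13}{36}$ for $p$, and $\frac13\cdot\frac12+\frac13\cdot\frac12=\frac13$ for $p'$. So no equivalence that identifies equally distributed delays is sound for such contexts.
\end{remark}

\section{A subspace refinement algorithm}\label{sec:alg}

In place of a partition of the states, the algorithm maintains a subspace $U\subseteq W$. Enlarging $U$ refines the equivalence. To test closedness we must find the linear pieces of $\val$ that matter on $\widehat U$.

\begin{definition}[Essential policy]
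A policy $\pi$ is \emph{$U$-essential} if the cone of those $w\in\widehat U$ for which $\pi$ is optimal has nonempty interior in $\widehat U$. Let $B_\pi$, $G_\pi$ and $J_{b,\pi}$ be the linear maps on $\R^X$ obtained from $B$, $G$ and $J_b$ by replacing $\val(w)$ with $L_\pi w$.
\end{definition}

\begin{lemma}\label{lem:essential}
\begin{enumerate}
\item[(a)] Given $\pi$ and a rational basis of $U$, it is decidable in polynomial time whether $\pi$ is $U$-essential.
\item[(b)] Every $w\in\widehat U$ has an optimal policy that is $U$-essential.
\item[(c)] If $U\subseteq W$ and $\pi$ is $U$-essential, then $B_\pi$ maps $\widehat U$ into $W$, and $G_\pi$ and $J_{b,\pi}$ map it into $W|_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $L_\pi$ solves a linear system, and the cone is given by \eqref{eq:opt}. Discard the inequalities that hold with equality on all of $\widehat U$. The cone has an interior point exactly if the remaining ones can all hold with slack at least $1$. This is a linear program.

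(b) The finitely many cones are closed and cover $\widehat U$. Those without interior are nowhere dense. So the union of the others is dense and closed.

(c) On the cone, these linear maps agree with $B$, $G$ and $J_b$, whose values lie in $W$ or $W|_T$. The cone spans $\widehat U$.
\end{proof}

The algorithm, applied to the direct sum of two MA with initial states $s_0$ and $s_0'$, is as follows.
\begin{enumerate}
\item Start with $F=\{\one\}$.
\item Let $U$ be the span of $F$. Let $\widehat F$ be the set of rewards that have one component taken from $F$ (restricted to $T$ for the component $\bot$) and all others zero. It spans $\widehat U$.
\item Look for a $U$-essential policy $\pi$ and a $w\in\widehat F$ that satisfy one of the following, and carry out one such addition.
\begin{itemize}
\item $B_\pi w\notin U$. Then add $B_\pi w$ to $F$.
\item Some $g\in\{G_\pi w\}\cup\{J_{b,\pi}w\mid b\in I\}$ is not in $U|_T$. Then add $B(g,0)$ to $F$.
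\end{itemize}
\item If a vector was added, return to step 2. Otherwise accept exactly if $f(s_0)=f(s_0')$ for all $f\in F$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The algorithm adds fewer than $|S|$ vectors. They lie in $W$ and have polynomial bit size. On termination, $F$ is a basis of $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:essential}(c) and closedness of $W$, the inclusion $U\subseteq W$ is invariant. Each added vector lies outside $U$. In the second case this is because $B(g,0)|_T=g$. So the dimension grows in every round. On termination, the linear maps of all essential policies send $\widehat U$ into $U$ or $U|_T$. By Lemma~\ref{lem:essential}(b), $U$ is closed, so $U=W$.

We have $B(g,0)=B_{\pi'}(g,0)$ for an optimal policy $\pi'$. So each new vector is an earlier member of $F$ multiplied by at most three matrices, each a submatrix of $Q$ or of some $L_\pi$, apart from restrictions to $T$. By Cramer's rule, each such matrix is an integer matrix divided by one integer, with all bit sizes bounded by a fixed polynomial in the input size. Each vector of $F$ arises from $\one$ by at most $3|S|$ such multiplications, and so has polynomial size.
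\end{proof}

\subsection{Complexity considerations}

\begin{theorem}\label{th:complexity}
Weak timed bisimilarity of MA is decidable, and it is coNP-complete. The lower bound holds for acyclic MA with one output action and no inputs.
\end{theorem}

\begin{proof}
There are finitely many policies, so Thm.~\ref{th:char} and Lemma~\ref{lem:correct} give decidability. To certify inequivalence, guess the choices in step~3, together with optimal policies for the rewards $(g,0)$, until some $f\in F$ has $f(s_0)\ne f(s_0')$. Being a policy is a reachability condition on a graph. By Lemmas~\ref{lem:burst}, \ref{lem:essential} and~\ref{lem:correct}, all guesses can be checked in polynomial time. Hence the problem is in coNP.

For hardness, take a graph with vertices $1,\dots,n$, where $n\ge2$, and edge set $H$, and an integer $k\ge1$. It is coNP-complete to decide whether every cut has at most $k$ edges \cite{GJS}. Let $g$ output $a$ and move to a deadlock, and let $\ell_i$ move to $g$ with rate $i$. The remaining states have only $\tau$ transitions:
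\begin{itemize}
\item $m_{ij}$, for $ij\in H$, chooses between $\ell_i$ and $\ell_j$;
\item $m$ chooses any $\ell_i$;
\item $m'$ chooses an $i$ and moves to the uniform distribution on $\{\ell_j\mid j\ne i\}$;
\item $q$ chooses between $p_1$ and $p_2$, which have one transition each.
\end{itemize}
With $N=2|H|+kn$, these two transitions are
\begin{align*}
p_1&\xrightarrow{\tau}\tfrac1N\Bigl(2\sum_{ij\in H}\Delta_{m_{ij}}+k\sum_i\Delta_{\ell_i}\Bigr),\\
p_2&\xrightarrow{\tau}\tfrac1N\Bigl(\sum_{ij\in H}(\Delta_{\ell_i}+\Delta_{\ell_j})+k\Delta_m+k(n-1)\Delta_{m'}\Bigr).
\end{align*}
Let $f=B(w)$ and $y_i=w_\bot(\ell_i)$. Then $f(q)=\max(f(p_1),f(p_2))$ and
\[
N\bigl(f(p_1)-f(p_2)\bigr)=\sum_{ij\in H}|y_i-y_j|-k\bigl(\max_iy_i-\min_iy_i\bigr)=:D(y).
\]
The vector $E_{t,\eps}(\one|_T,0)\in W$ has the value $e^{-it}$ at $\ell_i$. As $t$ varies, these tuples span $\R^n$. So every $y\in\R^n$ arises from some $w\in\widehat W$. By Thm.~\ref{th:char}, $\Delta_q\wt\Delta_{p_2}$ holds exactly if $D\le0$ everywhere.

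Let $c(u)$ be the number of edges leaving $\{i\mid y_i>u\}$. Then $D(y)=\int_{\min y}^{\max y}(c(u)-k)\,du$. So $D\le0$ if all cuts have at most $k$ edges. Conversely, the indicator vector of one side of a larger cut has $D(y)>0$.
\end{proof}

Enumerating the policies gives a deterministic algorithm that runs in exponential time and polynomial space.

\section{Well-defined automata}\label{sec:well}

A classical question about a GSPN is whether its unresolved choices affect the stochastic process it describes \cite{CZ}. We consider the version of this question in which only observable effects count.

\begin{definition}
An MA is \emph{well-defined} if, for every test, all schedulers yield the same expected payoff from $s_0$. It is \emph{deterministic} if each state outside $T$ has exactly one urgent transition, and each state in $T$ has exactly one transition for each input.
\end{definition}

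\begin{lemma}\label{lem:det}
For a deterministic MA, the space $W$ is spanned by the test vectors and can be computed in polynomial time. The policy $\pi_0$ that stops at all nodes $(a,s)$ is optimal for every $w\in\widehat W$.
\end{lemma}

\begin{proof}
If $s\xrightarrow\tau\gamma$, then $f(s)=\gamma f$ holds for all $f=B(w)$. By Thm.~\ref{th:char} it holds for all $f\in W$. So $\pi_0$ satisfies \eqref{eq:opt} on $\widehat W$. The algorithm therefore needs only this policy, and runs in polynomial time. It also follows that each $E_{t,b}$ is linear on $\widehat W$.

Let $U$ be the span of the test vectors. Then $\one\in U\subseteq W$ by Thm.~\ref{th:sound}. Let $w$ have a single nonzero component $w_o$, given by a test vector. Consider the following test: perform the experiment $(t,b)$; if the result is $o$, continue with the given test; otherwise pay $0$. This is a test, because the result can be read off the trace. For $b=\eps$ and $o=\bot$, one adds $t$ to the first delay drawn by the given environment and subtracts $t$ from the first gap. The vector of this test is $E_{t,b}(w)$. By linearity and Lemma~\ref{lem:tangent}, $U$ is closed. So $U=W$.
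\end{proof}

In particular, any two phase-type representations of one distribution, each followed by the same output and a deadlock, are weakly timed bisimilar.

\begin{theorem}\label{th:well}
It is decidable in polynomial time whether an MA is well-defined. If $M$ is well-defined and $M'$ is any MA, then $M\wt M'$ if and only if $M\equiv M'$, and this is decidable in polynomial time.
\end{theorem}

\begin{proof}
Remove the timed and input transitions of states outside $T$, which are never taken, and then all unreachable states. By a backward search from the stable states, choose a policy $\pi_0$ that stops at all nodes $(a,s)$. Let $M_0$ keep the rates and only the transitions selected by $\pi_0$. It is deterministic, satisfies (A1) and (A2), and has the same set $T$. Compute its least closed subspace $W_0$. We claim that $M$ is well-defined if and only if
\begin{quote}
$(*)$\quad in $M$, all inequalities \eqref{eq:opt} for $\pi_0$ are equalities on $\widehat{W_0}$.
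\end{quote}
This condition is linear and can be checked in polynomial time.

$\Leftarrow$ By $(*)$ and Lemma~\ref{lem:det}, $\pi_0$ is optimal on $\widehat{W_0}$ in both automata. Cor.~\ref{cor:copy} gives $M\wt M_0$. By Thm.~\ref{th:sound}, applied to $\varphi$ and $-\varphi$, the best and the worst payoff of $M$ both equal the payoff of $M_0$.

$\Rightarrow$ Suppose that $(*)$ fails for a node $v$, a choice $\gamma$ and a reward $w$, so that
\[
\delta=\gamma L_{\pi_0}w-(L_{\pi_0}w)(v)\ne0 .
\]
By linearity and Lemma~\ref{lem:det}, we may assume that every component of $w$ is given by a test vector of $M_0$. Choose a finite path from $s_0$ that consists of $j$ events and then an unfinished experiment arriving at $v$. Let $b$ be the input of this experiment, or $\eps$ if it has none. Put $t=0$ if the experiment contains neither an input nor a timed transition, and $t=1$ otherwise.

Consider the following test. It supplies the inputs among the first $j$ events of the path, each with gap $1$. It then performs $(t,b)$ and continues with the test that belongs to the result. For $\zeta\in(0,1)$, let $A$ be the set of runs that follow the path, have their first $j$ gaps at most $1$, and reach $v$ between times $t-\zeta$ and $t$ of the experiment.

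Take two schedulers that follow the path as long as possible and afterwards behave like $M_0$. The only difference is that, on $A$, the second one takes $\gamma$ at $v$. They give $A$ the same positive probability, and they agree outside $A$. Given $A$, with probability $1-O(\zeta)$ no further timed transition fires before the experiment ends. So their conditional payoffs differ by $\delta+O(\zeta)$, which is nonzero for small $\zeta$. Hence $M$ is not well-defined, and the claim is proved.

Now let $M$ be well-defined. If $M'$ is not, then $M\not\equiv M'$, and by Thm.~\ref{th:sound} also $M\not\wt M'$. Otherwise $M\wt M_0$ and $M'\wt M_0'$ for the deterministic automata constructed above. By Lemma~\ref{lem:det}, the relations $\wt$ and $\equiv$ coincide on their direct sum and are decidable there in polynomial time.
\end{proof}

\begin{example}
In the machine of the introduction, the completion time is the sum of the $n$ independent job durations, whatever order is chosen. So the machine is well-defined and testing equivalent to the chain of $n$ delays. By Thm.~\ref{th:well} the two are weakly timed bisimilar. Here $\wt$ replaces $n2^{n-1}$ working states by $n$.
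\end{example}

\section{Related work}\label{sec:related}

\emph{Equivalences for MA.} The algorithms of \cite{SS,QEST} decide $\approx$. Late weak bisimilarity \cite{Late} relaxes the splitting of distributions and is compositional under restricted schedulers, but it still matches timed transitions one by one. The use of distributed scheduling to justify a coarser equivalence comes from that work. Aldini and Bernardo \cite{AB} pursue the same aim as this paper. They obtain a congruence for parallel composition by summing expected delays, whereas $\wt$ keeps the whole distribution.

\emph{Linear methods.} The closest technical predecessor is the work of Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y \cite{HKK}, which extends the linear algebra of \cite{Tzeng} to nondeterminism. We owe to them the representation of a bisimulation by a subspace and the restriction to extremal choices. They decide a strong bisimulation for finite discrete-time automata and for a class of deterministic stochastic automata, and they name wider classes of continuous-time systems as future work. Our steps contain unboundedly many hidden transitions and time-dependent decisions.

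Fijalkow, Kiefer and Shirmohammadi \cite{FKS} show that trace refinement between Markov decision processes is undecidable, but polynomial when the specification is a Markov chain. Thm.~\ref{th:well} is a real-time counterpart of the second result. Lemma~\ref{lem:det} is in essence the known linear theory of Markovian models \cite{BT}.

\emph{Control theory.} For linear systems, van der Schaft \cite{vdS} expresses bisimulation by an infinitesimal invariance condition. Lemma~\ref{lem:tangent} uses this idea for the Bellman equation. Lumpings of positive bilinear control systems that preserve optimal costs are studied in \cite{JP}. They use nonnegative matrices, while the reductions of Sec.~\ref{sec:closed} also allow signed combinations.

\section{Conclusion}\label{sec:concl}

Internal delays of a Markov Automaton can be abstracted exactly, in the presence of nondeterminism, without losing decidability. Weak timed bisimilarity is determined by a rational subspace of polynomial size. Deciding it is coNP-complete in general and polynomial for well-defined automata.

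Three limits should be noted. The results concern the new relation $\wt$ and do not address the question in \cite{SS} of a polynomial algorithm for $\approx$ itself. Components can be replaced only under schedulers that respect their hidden state, which by Remark~\ref{rem:global} is unavoidable. Finally, the subspace $W$ gives a reduced system of equations and permits the eliminations of Cor.~\ref{cor:elim}, but we do not claim that these yield an equivalent MA with the fewest states.

\begin{thebibliography}{99}
\bibitem{AB} A.~Aldini, M.~Bernardo, Expected-delay-summing weak bisimilarity for Markov automata, arXiv:1509.08559, 2015.
\bibitem{Bernardo} M.~Bernardo, Weak Markovian bisimulation congruences and exact CTMC-level aggregations for concurrent processes, arXiv:1207.0874, 2012.
\bibitem{BT} P.~Buchholz, M.~Telek, Rational automata networks: a non-Markovian modeling approach, INFORMS J. Comput. 25 (2013).
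\bibitem{CZ} G.~Ciardo, R.~Zijal, Well-defined stochastic Petri nets, MASCOTS 1996.
\bibitem{DH} Y.~Deng, M.~Hennessy, On the semantics of Markov automata, Inf. Comput. 222 (2013) 139--168.
\bibitem{Late} C.~Eisentraut, J.~C.~Godskesen, H.~Hermanns, L.~Song, L.~Zhang, Late weak bisimulation for Markov automata, arXiv:1202.4116.
\bibitem{QEST} C.~Eisentraut, H.~Hermanns, J.~Kr\"amer, A.~Turrini, L.~Zhang, Deciding bisimilarities on distributions, QEST 2013.
\bibitem{EHZ} C.~Eisentraut, H.~Hermanns, L.~Zhang, On probabilistic automata in continuous time, LICS 2010.
\bibitem{FKS} N.~Fijalkow, S.~Kiefer, M.~Shirmohammadi, Trace refinement in labelled Markov decision processes, Log. Methods Comput. Sci. 16(2) (2020).
\bibitem{GJS} M.~R.~Garey, D.~S.~Johnson, L.~Stockmeyer, Some simplified NP-complete graph problems, Theor. Comput. Sci. 1 (1976).
\bibitem{GD} S.~Giro, P.~R.~D'Argenio, Quantitative model checking revisited: neither decidable nor approximable, FORMATS 2007.
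\bibitem{HKK} H.~Hermanns, J.~Kr\v{c}\'al, J.~K\v{r}et\'insk\'y, Probabilistic bisimulation: naturally on distributions, CONCUR 2014, arXiv:1404.5084.
\bibitem{JP} A.~Jim\'enez-Pastor, D.~Toller, M.~Tribastone, M.~Tschaikowski, A.~Vandin, Proper lumping for positive bilinear control systems, arXiv:2312.08831, 2023.
\bibitem{MSS} R.~Majumdar, M.~Salamati, S.~Soudjani, On decidability of time-bounded reachability in CTMDPs, ICALP 2020, arXiv:2006.05498.
\bibitem{Miller} B.~L.~Miller, Finite state continuous time Markov decision processes with a finite planning horizon, SIAM J. Control 6 (1968).
\bibitem{Puterman} M.~L.~Puterman, Markov Decision Processes, Wiley, 1994.
\bibitem{vdS} A.~J.~van der Schaft, Equivalence of dynamical systems by bisimulation, IEEE Trans. Automat. Control 49 (2004).
\bibitem{SS} J.~Schuster, M.~Siegle, Markov Automata: Deciding weak bisimulation by means of non-na\"ively vanishing states, arXiv:1205.6192.
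\bibitem{Tzeng} W.-G.~Tzeng, A polynomial-time algorithm for the equivalence of probabilistic automata, SIAM J. Comput. 21 (1992).
\bibitem{Yi} W.~Yi, Real-time behaviour of asynchronous agents, CONCUR 1990.
\end{thebibliography}

\end{document}
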